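\documentclass[reqno,11pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\tX}{\overline{F}_X}

\begin{document}
\title{A short derivation of the waiting-time distribution\\ for Lindley's recursion with a random sign}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recursion $W_{n+1}=\max\{0,B_n-A_n+Y_nW_n\}$, in which $Y_n$ equals $1$ with probability $p\in(0,1)$ and $-1$ otherwise. Boxma and Vlasiou proved by a Wiener-Hopf argument that, for general $A$ and mixed Erlang $B$ with at most $N$ phases, the limiting distribution consists of an atom at zero and $N$ exponential terms. We obtain this theorem from the observation that an injective linear map sends $N$ exponentials into the span of $N$ fixed functions. The proof covers multiple roots, and it yields an explicit linear system for the coefficients together with its non-singularity. We also rederive their result for exponential $A$ and deterministic $B$, where we find $\p[W=0]$ in closed form.
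\end{abstract}

\section{Introduction}\label{s:intro}
The waiting times in a single-server queue obey Lindley's recursion $W_{n+1}=\max\{0,B_n-A_n+W_n\}$, where $A_n$ is an interarrival time and $B_n$ a service time \cite{lindley}. Reversing the sign of $W_n$ produces the recursion of an alternating service model \cite{vlasiou,vlasiouadan}. The subject of this paper is the mixture of the two,
\begin{equation}\label{eq:recursion}
W_{n+1}=\max\{0,B_n-A_n+Y_nW_n\},\qquad \p[Y_n=1]=p,\quad \p[Y_n=-1]=q=1-p.
\end{equation}
Here $\{A_n\}$, $\{B_n\}$ and $\{Y_n\}$ are i.i.d.\ sequences, independent of each other and of $W_0\geqslant0$, and $A_n$ and $B_n$ are non-negative. The model is one of the queues of Whitt~\cite{whitt} in which the waiting time influences the service and interarrival times. Its tail asymptotics are given by Vlasiou and Palmowski~\cite{vlasioupalmowski}.

Boxma and Vlasiou~\cite{bv} found the limiting distribution for $0<p<1$ in two cases. Their main result, \cite[Theorem 2]{bv}, concerns a general $A$ and a mixed Erlang $B$. Its proof takes the existence of the limit from \cite{whitt}, a transform formula from \cite{vlasiouadan}, and a count of roots from Cohen~\cite{cohen}. It continues with a Wiener-Hopf decomposition, Liouville's theorem and partial fractions. The coefficients are then characterised by differentiating $N$ times an identity whose terms are multiple infinite series. The later extensions by Boxma {\em et al.}~\cite{blmp} and Dimitriou~\cite{dimitriou} are also based on transforms and Liouville's theorem, and we know of no proof along other lines. In this approach the unique solvability of the final linear system is a separate matter. In \cite{bv} it is inferred from the uniqueness of the equilibrium distribution, and in \cite{blmp}, for a model with negative multipliers, it is left unverified.

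We work with the tail $G(x)=\p[W>x]$ instead. It is the only bounded solution of an equation $G-\K G=\tX$, in which $\K$ is a linear contraction. By the memoryless property, $\tX$ is a sum of $N$ functions $H_1,\ldots,H_N$, and $I-\K$ maps $\me^{\xi x}$ into their span whenever $\xi$ is one of the $N$ roots of a characteristic equation. As $I-\K$ is injective, the resulting $N\times N$ matrix is invertible, and this finishes the proof. For simple roots $\xi_i$ and phases of rate $\mu$, the outcome is
\begin{equation}\label{eq:simple}
\p[W>x]=\sum_{i=1}^N a_i\me^{\xi_ix},\qquad
\sum_{i=1}^N a_i\biggl[p\Bigl(\frac{\mu}{\mu+\xi_i}\Bigr)^m+q\Bigl(\frac{\mu}{\mu-\xi_i}\Bigr)^m\biggr]=1,\quad m=1,\ldots,N.
\end{equation}
Beyond calculus and linear algebra, we use only the contraction principle and Rouch\'e's theorem.

Several ingredients are known. The contraction estimate appears in \cite[Remark 1]{bv}, and for $p=0$ in \cite{vlasiou}. There it serves to prove uniqueness and plays no part in finding the distribution; we prove it again below. Fitting a sum of exponentials to the equilibrium equation is a classical technique for $p=1$; see Lindley~\cite{lindley} and Adan and Zhao~\cite{adanzhao}. Our contribution is to combine the two, so that the contraction guarantees the success of the fit. To our knowledge, the system in \eqref{eq:simple} and the closed form for $\p[W=0]$ in the M/D case are new.

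Section~\ref{s:stability} sets up the equation for the tail and proves convergence. Section~\ref{s:GPH} contains the proof of the main theorem, and shows that the linear system of \cite{bv} has the same unique solution as ours. Section~\ref{s:MD} treats the second case of \cite{bv}, with exponential $A$ and deterministic $B$.

We close the introduction with some notation. The variables $A$, $B$, $Y$ are generic independent copies of $A_n$, $B_n$, $Y_n$. We put $X=B-A$ and $\tX(x)=\p[X>x]$. The Laplace-Stieltjes transforms (LST) of $A$, $B$ and $W$ are $\alpha$, $\beta$ and $\omega$, and $f^{(k)}$ is the $k$-th derivative of $f$. Throughout, $0<p<1$. Numbered references to \cite{bv} follow its arXiv version.

\section{Stability}\label{s:stability}
Assume that $X$ has no atoms, which is true in both cases that we consider. Let $\mathcal{L}^\infty$ be the Banach space of bounded Borel functions $G:[0,\infty)\to\mathbb{C}$ with the supremum norm, and define on it the linear map
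\begin{equation}\label{eq:K}
(\K G)(x)=p\,\e[G(x-X);X\leqslant x]-q\,\e[G(X-x);X>x].
\end{equation}
The two events are disjoint, so $\|\K G\|\leqslant\max\{p,q\}\,\|G\|$. In particular, $I-\K$ is injective.

Let $V\geqslant0$ be independent of $(X,Y)$ and have tail $G(x)=\p[V>x]$. Since $X-V$ has no atoms, conditioning on $X$ gives, for $x\geqslant0$,
\begin{align*}
\p[X+V>x]&=\tX(x)+\e[G(x-X);X\leqslant x],\\
\p[X-V>x]&=\tX(x)-\e[G(X-x);X>x].
\end{align*}
Hence one step of Recursion~\eqref{eq:recursion} turns the tail $G$ into the tail $\tX+\K G$.

\begin{lemma}\label{lem:stability}
The equation
\begin{equation}\label{eq:tail}
G-\K G=\tX
\end{equation}
has exactly one solution in $\mathcal{L}^\infty$. This solution is the tail of a proper random variable $W\geqslant0$, and $|\p[W_n>x]-G(x)|\leqslant\max\{p,q\}^n$ for all $x\geqslant0$, whatever the distribution of $W_0$.
\end{lemma}
\begin{proof}
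The map $G\mapsto\tX+\K G$ is a contraction. It therefore has a unique fixed point, to which the tails of $W_n$ converge uniformly at the stated rate. A uniform limit of tails takes values in $[0,1]$, is non-increasing and right-continuous, and vanishes at infinity.
\end{proof}

\section{The GI/PH case}\label{s:GPH}
Let $A$ have an arbitrary distribution on $[0,\infty)$. With probability $\kappa_n$, $n=1,\ldots,N$, let $B$ be the sum of $n$ independent exponential phases of rate $\mu$, so that
\begin{equation}\label{eq:B}
\beta(s)=\sum_{n=1}^N\kappa_n\Bigl(\frac{\mu}{\mu+s}\Bigr)^n,\qquad s\neq-\mu.
\end{equation}
We take $N$ minimal, that is, $\kappa_N>0$. (Appending zero weights would only add roots at $-\mu$ below, and these would receive the coefficient zero.)

\paragraph{The roots.}
For $\re(s)\leqslant0$, consider
\begin{equation}\label{eq:D}
D(s)=(\mu+s)^N-p\,\alpha(-s)\sum_{n=1}^N\kappa_n\mu^n(\mu+s)^{N-n}=(\mu+s)^N\bigl[1-p\,\alpha(-s)\beta(s)\bigr].
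\end{equation}
Fix $\rho$ with $p^{1/N}<\rho<1$. If $\re(s)\leqslant0$ and $|\mu+s|\geqslant\rho\mu$, then $|p\,\alpha(-s)\beta(s)|\leqslant p\rho^{-N}<1$, so $D(s)\neq0$. The disc $|\mu+s|\leqslant\rho\mu$ lies in the open left half-plane, where $D$ is analytic. The same bound and Rouch\'e's theorem show that $D$ has as many zeros in this disc as $(\mu+s)^N$. Thus $D$ has exactly $N$ zeros $\xi_1,\ldots,\xi_N$ with negative real part, listed with multiplicity. None equals $-\mu$, because $D(-\mu)=-p\,\alpha(\mu)\kappa_N\mu^N\neq0$.

Let $k_i$ be the number of indices $j<i$ with $\xi_j=\xi_i$; for simple roots, all $k_i$ are zero. The functions
$$
g_i(x)=x^{k_i}\me^{\xi_ix},\qquad i=1,\ldots,N,
$$
are bounded and linearly independent.

\paragraph{The image of an exponential.}
The probability that exactly $m$ phases of $B$ are unfinished at time $y\geqslant0$ is
$$
h_m(y)=\sum_{n=m}^N\kappa_n\,\me^{-\mu y}\frac{(\mu y)^{n-m}}{(n-m)!},\qquad m=1,\ldots,N.
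$$
Given this event, $B-y$ is Erlang distributed with $m$ phases. Therefore
\begin{equation}\label{eq:over}
\e[\me^{-s(B-y)};B>y]=\sum_{m=1}^Nh_m(y)\Bigl(\frac{\mu}{\mu+s}\Bigr)^m,\qquad\re(s)>-\mu,
\end{equation}
and subtracting this from $\e[\me^{-s(B-y)}]=\beta(s)\me^{sy}$ gives
\begin{equation}\label{eq:under}
\e[\me^{s(y-B)};B\leqslant y]=\beta(s)\me^{sy}-\sum_{m=1}^Nh_m(y)\Bigl(\frac{\mu}{\mu+s}\Bigr)^m.
\end{equation}
Both sides of \eqref{eq:under} are analytic for $s\neq-\mu$, so it holds for all such $s$.

Now put $y=x+A$, so that $y-B=x-X$, and average over $A$. Write $H_m(x)=\e[h_m(x+A)]$. Equation~\eqref{eq:over} with $s=0$ becomes
\begin{equation}\label{eq:sumH}
\tX=H_1+\cdots+H_N.
\end{equation}
Next, let $e_s(x)=\me^{sx}$ with $\re(s)<0$ and $s\neq-\mu$. The first term of $\K e_s$ in \eqref{eq:K} is given by \eqref{eq:under}, and the second by \eqref{eq:over} with $-s$ in place of $s$. Since $\e[\me^{s(x+A)}]=\alpha(-s)\me^{sx}$, we find that
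\begin{equation}\label{eq:key}
(I-\K)e_s=\bigl[1-p\,\alpha(-s)\beta(s)\bigr]e_s+\sum_{m=1}^N\chi_m(s)H_m,
\end{equation}
where
$$
\chi_m(s)=p\Bigl(\frac{\mu}{\mu+s}\Bigr)^m+q\Bigl(\frac{\mu}{\mu-s}\Bigr)^m.
$$

\paragraph{The coefficients.}
Differentiate \eqref{eq:key} $k_i$ times with respect to $s$ and set $s=\xi_i$. We may differentiate under the expectations, because $x^k\me^{sx}$ is bounded in $x$, locally uniformly in $s$. The bracket has a zero of order greater than $k_i$ at $\xi_i$, so its term disappears. Let $M$ be the $N\times N$ matrix with entries $M_{mi}=\chi_m^{(k_i)}(\xi_i)$. For every $a\in\mathbb{C}^N$ we then have
\begin{equation}\label{eq:matrix}
(I-\K)\sum_{i=1}^Na_ig_i=\sum_{m=1}^N(Ma)_mH_m.
\end{equation}
If $Ma=0$, then $\sum_ia_ig_i=0$ because $I-\K$ is injective, and so $a=0$. Hence $M$ is invertible. Take the vector $a$ with $Ma=(1,\ldots,1)^{\mathsf T}$. By \eqref{eq:sumH} and \eqref{eq:matrix}, the bounded function $\sum_ia_ig_i$ solves \eqref{eq:tail}, and by Lemma~\ref{lem:stability} it is the tail of $W$. We have proved the following theorem.

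\begin{theorem}\label{th:GPH}
Let $0<p<1$, let $A\geqslant0$ be arbitrary, and let $B$ have the LST \eqref{eq:B}. The function $D$ in \eqref{eq:D} has exactly $N$ zeros $\xi_1,\ldots,\xi_N$ with negative real part. The linear system
\begin{equation}\label{eq:system}
\sum_{i=1}^N\chi_m^{(k_i)}(\xi_i)\,a_i=1,\qquad m=1,\ldots,N,
\end{equation}
has a unique solution, and $W_n$ converges in distribution to a limit $W$ with
$$
\p[W>x]=\sum_{i=1}^Na_i\,x^{k_i}\me^{\xi_ix},\qquad x\geqslant0.
$$
Thus $W$ has an atom $c_0$ at the origin and a density of the form $\sum_{i=1}^Nc_i\,x^{k_i}\me^{\xi_ix}$. If the zeros are simple, the density is $\sum_{i=1}^Nc_i\me^{\xi_ix}$, with $c_i=-\xi_ia_i$ and $c_0=1-\sum_{i=1}^Na_i$.
\end{theorem}

System~\eqref{eq:system} is all that is needed to compute the distribution. However, \cite[Theorem 2]{bv} identifies $c_0,\ldots,c_N$ as the unique solution of a different system, and we now prove this assertion too. That system is built from the equation
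\begin{equation}\label{eq:transform}
\omega(s)\bigl[1-p\,\alpha(-s)\beta(s)\bigr]=p\,\e[1-\me^{-s(W+X)};W+X\leqslant0]+q\,\e[\me^{-s\max\{0,X-W\}}],\qquad\re(s)=0,
\end{equation}
which is \cite[(3.3)]{bv} with the last expectation left unexpanded. Both sides are multiplied by
$$
\Phi(s)=\frac{\prod_{i=1}^N(s-\xi_i)}{1-p\,\alpha(-s)\beta(s)},
$$
and the law of $W$ is replaced by a trial measure $\nu$ with atom $c_0$ at zero and density $\sum_ic_ig_i$. The $N+1$ equations require that $\nu$ has mass one and that the two sides have the same first $N$ derivatives at $s=0$. We read the latter condition as saying that the two sides differ by $o(|s|^N)$ as $s\to0$. By Taylor's theorem this is the same condition when the derivatives exist, and it remains meaningful when $A$ has too few moments for them to exist.

\begin{proposition}\label{prop:old}
These $N+1$ equations have exactly one solution, namely the constants $c_0,\ldots,c_N$ of Theorem~\ref{th:GPH}.
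\end{proposition}
\begin{proof}
Trial measures $\nu$ of mass one correspond one-to-one to their tails $G=\sum_ia_ig_i$. For such a $\nu$, the left-hand side of \eqref{eq:transform} minus the right-hand side is the LST of $\nu$ minus the LST of its image under one step of \eqref{eq:recursion}. This image has mass one and tail $\tX+\K G$, since the computation in Section~\ref{s:stability} is linear in the law of $V$. Integration by parts shows that the difference equals
$$
s\int_0^\infty\me^{-sx}R(x)\dd x,\qquad\text{where}\quad R=\tX+\K G-G.
$$
By \eqref{eq:sumH} and \eqref{eq:matrix}, $R$ is a linear combination of the $H_m$, and is therefore $\me^{-\mu x}$ times a polynomial of degree less than $N$. So the difference is $sP(s)/(\mu+s)^N$ for a polynomial $P$ of degree less than $N$. As $\Phi$ is continuous and non-zero at $s=0$, the equations hold if and only if $sP(s)=o(|s|^N)$. This means that $P=0$, or equivalently $R=0$. By Lemma~\ref{lem:stability}, $R=0$ precisely when $G$ is the tail of $W$.
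\end{proof}

\begin{remark}
Suppose that the value $-1$ of $Y$ is replaced by $-U$, where $U>0$ is an independent random variable; \cite[Remark 5]{bv} considers $U$ with finitely many values. Then $G(X-x)$ in \eqref{eq:K} becomes $G((X-x)/U)$, which does not affect the bound on $\K$. The proof of Theorem~\ref{th:GPH} applies unchanged, with the same roots and with
$$
\chi_m(s)=p\Bigl(\frac{\mu}{\mu+s}\Bigr)^m+q\,\e\Bigl[\Bigl(\frac{\mu U}{\mu U-s}\Bigr)^m\Bigr].
$$
\end{remark}

\subsection*{The cases $p=0$ and $p=1$}
The endpoints lie outside Theorem~\ref{th:GPH}, as they lie outside \cite[Theorem 2]{bv}, but they offer a useful comparison. For $p=1$ the map $\K$ is no longer a strict contraction. Putting $p=1$ in \eqref{eq:simple} leaves a Vandermonde system in the numbers $\mu/(\mu+\xi_i)$, as one expects for the ordinary queue.

As $p\downarrow0$, all roots tend to $-\mu$, since $|\mu+\xi_i|\leqslant p^{1/N}\mu$. For $N=1$ the single root $\xi$ satisfies $p\mu/(\mu+\xi)=1/\alpha(-\xi)$, so that
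$$
\p[W>0]=\biggl(\frac{1}{\alpha(-\xi)}+\frac{q\mu}{\mu-\xi}\biggr)^{-1}\longrightarrow\frac{2\alpha(\mu)}{2+\alpha(\mu)}\qquad\text{as }p\downarrow0.
$$
This is the known value for the alternating service model; see \cite[Example 1]{blmp}.

\section{The M/D case}\label{s:MD}
Now let $A$ be exponential with rate $\lambda$, and let $B=b>0$. The reduction to differential equations and the form of the solution on $[b,\infty)$ are due to \cite{bv}. There, $\pi_0=\p[W=0]$ is determined at the end, by a normalisation equation that involves an infinite sum. We obtain it from the first interval alone.

With $y=x+A$, Equation~\eqref{eq:tail} reads
\begin{equation}\label{eq:integral}
G(x)=\int_x^\infty\lambda\me^{-\lambda(y-x)}\Gamma(y)\dd y,\qquad
\Gamma(y)=\begin{cases}1-q\,G(b-y),&y<b,\\ p\,G(y-b),&y\geqslant b.\end{cases}
\end{equation}
Hence the tail $G$ of $W$ is continuous and satisfies
\begin{align}
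G'(x)&=\lambda\bigl(G(x)-1+q\,G(b-x)\bigr),&&0<x<b,\label{eq:ode1}\\
G'(x)&=\lambda\bigl(G(x)-p\,G(x-b)\bigr),&&x>b.\label{eq:ode2}
\end{align}
Conversely, every bounded continuous solution of \eqref{eq:ode1} and \eqref{eq:ode2} solves \eqref{eq:integral}. Indeed, the difference of the two sides of \eqref{eq:integral} is then a bounded multiple of $\me^{\lambda x}$.

\paragraph{The distribution on $[0,b]$.}
By \eqref{eq:ode1}, the function $k=1/(2-p)-G$ satisfies $k'(x)=\lambda\bigl(k(x)+q\,k(b-x)\bigr)$. For any solution of this equation, the pair $(k(x),k(b-x))$ solves a homogeneous linear first-order system, and its two components agree at $x=b/2$. So the solutions form a space of dimension at most one. Substitution shows that
$$
u(x)=\lambda q\,\me^{rx}-(\lambda-r)\,\me^{r(b-x)},\qquad r=\lambda\sqrt{p(2-p)}\in(\lambda p,\lambda),
$$
is a solution. It is increasing, and $u(b)>r-\lambda p>0$. Therefore, for some constant $C$,
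\begin{equation}\label{eq:first}
G(x)=\frac{1}{2-p}-Cu(x),\qquad0\leqslant x\leqslant b.
\end{equation}

To find $C$ we use the familiar M/G/1 device of evaluating a transform at a zero of its kernel. The convex function $s-\lambda+\lambda p\,\me^{-sb}$ is negative at $0$ and positive at $\lambda$, so it has a unique positive zero $\theta$. Multiply \eqref{eq:ode2} by $\me^{-\theta x}$ and integrate by parts over $(b,\infty)$. The integral $\int_b^\infty\me^{-\theta x}G(x)\dd x$ cancels by the choice of $\theta$, and what remains is
$$
G(b)=\lambda p\int_0^b\me^{-\theta x}G(x)\dd x.
$$
Inserting \eqref{eq:first} and using $\lambda p\int_0^b\me^{-\theta x}\dd x=1-\lambda q/\theta$, we obtain
\begin{equation}\label{eq:C}
C=\frac{\lambda q}{(2-p)\,\theta}\biggl(u(b)-\lambda p\int_0^b\me^{-\theta x}u(x)\dd x\biggr)^{-1}.
\end{equation}
The expression in parentheses is at least $u(b)\lambda q/\theta>0$, because $u$ is increasing.

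\paragraph{The distribution on $[b,\infty)$.}
Put
\begin{equation}\label{eq:d}
r_1=r,\qquad r_2=-r,\qquad d_1=\lambda q\,r\,C,\qquad d_2=(\lambda-r)\,r\,\me^{rb}\,C,
\end{equation}
and let
$$
\psi_0(x)=\me^{\lambda x},\qquad\psi_j(x)=(-\lambda p)^j\,\frac{x(x-jb)^{j-1}}{j!}\,\me^{\lambda(x-jb)},\quad j\geqslant1.
$$
Differentiation gives $\psi_j'(x)=\lambda\psi_j(x)-\lambda p\,\psi_{j-1}(x-b)$ for $j\geqslant1$. For constants $\gamma_1,\gamma_2,\ldots$ and $i\geqslant0$, define
\begin{equation}\label{eq:Fi}
F_i(x)=1-\frac{p^i}{2-p}+\sum_{j=1}^2\Bigl(\frac{\lambda p}{\lambda-r_j}\Bigr)^i\frac{d_j}{r_j}\,\me^{r_j(x-ib)}+\sum_{j=0}^{i-1}\gamma_{i-j}\psi_j(x).
\end{equation}
By \eqref{eq:first}, $F_0=1-G$ on $[0,b]$. Term by term, and whatever the constants are,
$$
F_i'(x)=\lambda\bigl(F_i(x)-q-p\,F_{i-1}(x-b)\bigr),\qquad i\geqslant1,
$$
which is Equation~\eqref{eq:ode2} written for $1-G$. The condition $F_i(ib)=F_{i-1}(ib)$ determines $\gamma_i$ from its predecessors: with $\gamma_0=0$,
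\begin{multline}\label{eq:gamma}
\gamma_i=\gamma_{i-1}-\me^{-\lambda ib}\biggl[\frac{q\,p^{i-1}}{2-p}+\sum_{j=1}^2\frac{d_j}{r_j}\Bigl(\frac{\lambda p}{\lambda-r_j}\Bigr)^i\Bigl(1-\frac{(\lambda-r_j)\me^{r_jb}}{\lambda p}\Bigr)\\
+\sum_{j=1}^{i-1}(\gamma_{i-j}-\gamma_{i-1-j})\,\psi_j(ib)\biggr].
\end{multline}
Suppose that $F_{i-1}=1-G$ on $[(i-1)b,ib]$. Then on $[ib,(i+1)b]$ the functions $F_i$ and $1-G$ solve the same linear differential equation with the same initial value, so they coincide. By induction we arrive at the following result.

\begin{theorem}\label{th:MD}
Let $0<p<1$, let $A$ be exponential with rate $\lambda$, and let $B=b>0$. Then $W_n$ converges in distribution to a limit $W$, and $\p[W\leqslant x]=F_i(x)$ for $x\in[ib,(i+1)b]$, $i=0,1,\ldots$, where $F_i$ is given by \eqref{eq:Fi} and the constants by \eqref{eq:C}, \eqref{eq:d} and \eqref{eq:gamma}. In particular,
\begin{equation}\label{eq:pi0}
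\pi_0=\frac{1-p}{2-p}+C\bigl(\lambda q-(\lambda-r)\me^{rb}\bigr).
\end{equation}
\end{theorem}

\begin{remark}
Equations~\eqref{eq:Fi} and \eqref{eq:gamma} are those of \cite[Theorem 3]{bv}. The constants $d_1$ and $d_2$ are expressed there in terms of $\pi_0$. Those expressions follow on solving \eqref{eq:pi0} for $C$ and substituting in \eqref{eq:d}. Their common denominator is $-\lambda(2-p)u(0)$, which vanishes for one value of $b$; the parameter $C$ avoids this exception.

The normalisation equation of \cite{bv} selects the same solution as \eqref{eq:C}. To see this, note that every value of $C$ in \eqref{eq:d} leads to a continuous solution of \eqref{eq:ode1} and \eqref{eq:ode2}. If the total mass is one, this solution is bounded. It then solves \eqref{eq:integral}, and by Lemma~\ref{lem:stability} it is the tail of $W$.
\end{remark}

For the parameters $b=1$, $\lambda=2$ and $p=1/3$ used as an illustration in \cite{bv}, we find $\theta\approx1.900$, $C\approx0.0824$ and $\pi_0\approx0.324$.

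\subsection*{The case $p=0$}
As $p\downarrow0$ we have $r\to0$, $p=O(r^2)$ and $\theta\to\lambda$, while $u(x)=r(1-\lambda b+2\lambda x)+O(r^2)$ on $[0,b]$. Equations~\eqref{eq:first} and \eqref{eq:C} then give $\p[W\leqslant x]\to(1+\lambda x)/(1+\lambda b)$ for $0\leqslant x\leqslant b$. The limit has an atom $1/(1+\lambda b)$ at zero and a constant density on $(0,b)$, in agreement with the solution for $p=0$ in \cite{bv}.

\end{document}
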